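\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\cb}{cb}
\DeclareMathOperator{\CB}{\mathcal{CB}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\MIN}{MIN}
\DeclareMathOperator{\MAX}{MAX}
\DeclareMathOperator{\OH}{OH}

\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ex}{\mathsf{P}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\omin}{\widehat\otimes_{\min}}
\newcommand{\oproj}{\widehat\otimes_{\proj}}
\newcommand{\hi}{{\hat\imath}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

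\numberwithin{equation}{section}

\begin{document}

\title{The $p$-Operator Approximation Property and Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the transference problem for the $p$-Operator Approximation Property ($p$-OAP). The property passes from a dual of any order to the original space when the latter is locally reflexive, but not in general: there is a separable operator space which fails the $p$-OAP for every $p>2$, although all of its duals have it for every $p<\infty$. More generally, we determine all the ways in which the set of exponents for which the $p$-OAP holds can vary along the sequence $V,V',V'',\dots$. Our examples also answer two questions of Ch\'avez-Dom\'inguez, Dimant and Galicer.
\end{abstract}

\maketitle

\section{Introduction}

One of the first things Grothendieck \cite{Gr} proved about the approximation property (AP) is that a Banach space has it whenever its dual does. The converse turned out to be false, by Enflo's counterexample \cite{En} and a construction of James and Lindenstrauss \cite{Ja,Li}. Descent from the dual has since become a standard test for variants of the AP. In particular, Choi and Kim \cite{CK} established it for the $p$-approximation property ($p$-AP) of Sinha and Karn \cite{SK}, in which compact sets are replaced by $p$-compact ones.

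For operator spaces, the role of the AP is played by the operator approximation property (OAP) of Effros and Ruan \cite{ER90}. It also descends from the dual \cite[Cor. 11.2.6]{ER}, and Arias \cite{Ar} showed that it can fail in a space isometric to $\ell_2$. Ch\'avez-Dom\'inguez, Dimant and Galicer \cite{CDG} introduced the corresponding scale of $p$-operator approximation properties ($p$-OAP), $1\le p\le\infty$. These get stronger as $p$ grows, hold automatically for $p\le 2$, and end with the OAP at $p=\infty$.

Two transference results are proved in \cite{CDG}, each with an extra hypothesis. The $p$-OAP passes from $V'$ to $V$ if $V$ has the so-called $p$-tensor surjectivity property \cite[Thm. 5.6]{CDG}, which for finite $p$ was verified only for minimal operator spaces. It passes from $V''$ to $V$ if $V$ is strongly locally reflexive \cite[Cor. 3.10]{CDG}. To our knowledge these are the best results available so far.

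In this article we determine what is true without such hypotheses. In contrast with the AP, the $p$-AP and the OAP, transference fails, and it does so in the whole range $2<p<\infty$. There is a single operator space, with an unconditional basis as a Banach space, which fails the $p$-OAP for every $p>2$ while its dual, its bidual and all its higher duals have the $p$-OAP for every $p<\infty$ (Theorem \ref{thm-counterexample}).

This is a special case of a complete description. Let $\Ex(V)$ be the set of those $p\in[1,\infty]$ for which $V$ has the $p$-OAP, and let $V^{(d)}$ be the $d$-th dual of $V=V^{(0)}$. Three restrictions on the sets $I_d=\Ex(V^{(d)})$ follow at once from known results:
\begin{enumerate}[(a)]
\item each $I_d$ is an interval containing $[1,2]$;
\item $I_{d+2}\subseteq I_d$ for $d\ge1$;
\item if $\infty\in I_{d+1}$, then $\infty\in I_d$.
\end{enumerate}
Our main result is that there are no others: every sequence $(I_d)_{d\ge0}$ satisfying (a), (b) and (c) comes from a separable operator space (Theorem \ref{thm-classification}).

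In the positive direction, we show that the $p$-tensor surjectivity property is just local reflexivity tested on the spaces $\Sc_{p'}^n$ (Theorem \ref{thm-surjectivity}). As a consequence, a locally reflexive space inherits the $p$-OAP from a dual of any order (Theorem \ref{thm-transference}). This covers, among others, all $1$-exact operator spaces and all preduals of von Neumann algebras.

Two further questions are raised in \cite[Sec. 3]{CDG}. The first asks for an operator space with the $p$-AP but without the $p$-OAP. We give examples isometric to $\ell_2$, with any prescribed interval of exponents (Theorem \ref{thm-Hilbertian}), so the properties corresponding to different $p\ge 2$ are all distinct. The second asks whether the $p$-OAP can fail in a space $V$ such that every operator $p$-compact mapping into $V$ is a $\tau_\infty$-limit of finite-rank ones. We show that this density condition always descends from the dual (Proposition \ref{prop-trace}), and that it is strictly weaker than the $p$-OAP for every $2<p<\infty$ (Corollary \ref{cor-consequences}).

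Our constructions build on several known ideas. The obstruction to approximation is Enflo's telescoping series of traces, as used by Szankowski \cite{Sz} and Arias \cite{Ar}. Imposing an operator space structure on a Hilbert space through a family of maps is in the spirit of Oikhberg and Ricard \cite{OR}. Extensions as a source of non-locally reflexive spaces go back to Effros and Haagerup \cite{EH}, and large random matrices were used to detect nonexactness by Junge and Pisier \cite{JP}. We use such matrices, through their strong convergence \cite{HT,CM}, to place the obstruction in an extension whose dual splits. The last section relies on the James--Lindenstrauss construction in the form given by Bellenot \cite{Be}.

\section{Notation and preliminaries}\label{sec-prelim}

We refer to \cite{ER,Pi03} for operator spaces and to \cite{Pi98} for the vector-valued Schatten classes $\Sc_p[V]$ and $\Sc_p^r[V]$. Our notation is that of \cite{CDG}, whose results are numbered as in the arXiv version. Thus $\CB(V,W)$ and $\F(V,W)$ are the completely bounded and the bounded finite-rank mappings, and $\omin$, $\oproj$ are the completed minimal and projective tensor products. We write $\simeq$ for complete isomorphism and $\n{\cdot}_p$ for the Schatten norm. If $x$ is a matrix over $V$ and $T$ is a linear map on $V$, then $Tx$ means $(Id\otimes T)(x)$. We will use that a map into a minimal operator space $\MIN(X)$ satisfies $\n{T}_{\cb}=\n{T}$, and that a map of rank $r$ satisfies $\n{T}_{\cb}\le r\n{T}$.

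Finitely supported matrices are dense in $\Sc_p[V]$, and the formal identity $\Sc_p[V]\to\Sc_p\omin V$ is a contraction. By \cite[Thm. 1.5, Lem. 1.7 and Thm. 1.9]{Pi98},
\begin{align}
\n{u}_{\Sc_p^r[V]}&=\inf\big\{\n{a}_{2p}\n{x}_{M_r(V)}\n{b}_{2p}\;:\;u=axb\big\},\label{eqn-Sp}\\
\n{t}_{\Sc_p^r\otimes_{\min}M_s}&=\sup\big\{\n{(1\otimes c)t(1\otimes d)}_p\;:\;\n{c}_{2p},\n{d}_{2p}\le1\big\}.\label{eqn-min}
\end{align}

The topology $\tau_p$ on $\CB(V,W)$ is generated by the seminorms $T\mapsto\n{Tu}_{\Sc_p\omin W}$ with $u\in\Sc_p[V]$. The space $V$ has the \emph{$p$-OAP} if $Id_V$ is in the $\tau_p$-closure of $\F(V,V)$, and the OAP is the case $p=\infty$. Call an interval $I$ \emph{admissible} if $[1,2]\subseteq I\subseteq[1,\infty]$. The set $\Ex(V)$ is always admissible \cite[Prop. 3.4 and Cor. 3.9]{CDG}. It is invariant under complete isomorphisms, and $\Ex(V\oplus W)=\Ex(V)\cap\Ex(W)$. Recall also that the completely bounded approximation property (CBAP) implies the OAP.

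For $T\in\CB(V,W)$ we put
\[
\n{T}_{[p]}=\sup_r\big\|Id\otimes T:\Sc_p^r[V]\to\Sc_p^r\otimes_{\min}W\big\|\le\n{T}_{\cb}.
\]
We say that the structure of $W$ is \emph{defined by} a family of maps $\rho_\gamma:W\to W_\gamma$ into operator spaces if $\n{x}=\sup_\gamma\n{\rho_\gamma x}$ for every matrix $x$ over $W$. In that case $\n{T}_{[p]}=\sup_\gamma\n{\rho_\gamma T}_{[p]}$. The following criterion will be used in all our examples to verify the $p$-OAP.

\begin{lemma}\label{lem-criterion}
Suppose that $T_j\in\CB(V,V)$ converge pointwise to $Id_V$, that $\sup_j\n{T_j}_{[p]}<\infty$, and that each $T_j$ takes values in a closed subspace with the $p$-OAP. Then $V$ has the $p$-OAP.
\end{lemma}

\begin{proof}
We have $T_ju\to u$ in $\Sc_p\omin V$ for finitely supported $u$, and hence for all $u\in\Sc_p[V]$ by the uniform bound. So $T_j\to Id_V$ in $\tau_p$. By the last hypothesis, each $T_j$ is in the $\tau_p$-closure of $\F(V,V)$.
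\end{proof}

Given countably many operator spaces $X_\nu$, let $\Sigma_\nu X_\nu$ be their Banach space $\ell_2$-sum $X$, with the structure defined by the identity $X\to\MIN(X)$ and the coordinate maps $X\to X_\nu$.

\begin{lemma}\label{lem-sums}
For every $d\ge0$ we have $\Ex\big((\Sigma_\nu X_\nu)^{(d)}\big)=\bigcap_\nu\Ex(X_\nu^{(d)})$.
\end{lemma}

\begin{proof}
The projections onto finitely many coordinates are complete contractions. Their $d$-th adjoints converge pointwise to the identity, because the $d$-th dual is the $\ell_2$-sum of the $X_\nu^{(d)}$ as a Banach space. The ranges of these adjoints are completely isomorphic to finite direct sums of the $X_\nu^{(d)}$. Lemma \ref{lem-criterion} gives one inclusion, and complementation gives the other.
\end{proof}

We will also need a standard splitting argument.

\begin{lemma}\label{lem-splitting}
Let $q\in\CB(V,E)$ have kernel $Z$. Suppose that, for some constant $C$, every matrix $x$ over $E$ is of the form $qv$ with $\n{v}\le C\n{x}$. Suppose also that there are maps $R_l:V\to Z$ with $\sup_l\n{R_l}_{\cb}<\infty$ and $R_lz\to z$ for all $z\in Z$. Then $V'\simeq Z'\oplus E'$.
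\end{lemma}

\begin{proof}
Taking the weak$^*$ limit of $f\circ R_l$ along a free ultrafilter, for $f\in Z'$, defines a completely bounded right inverse of the restriction map $V'\to Z'$. The kernel of the restriction map is $(V/Z)'\simeq E'$.
\end{proof}

\section{The $p$-tensor surjectivity property}\label{sec-positive}

In this section $1<p<\infty$. We begin by recalling two notions from \cite[Sec. 5]{CDG}. For $v\in\Sc_p[V]$ and $\omega\in\Sc_{p'}\oproj V'$, the formula $\varphi_{v,\omega}(S)=\pair{\omega}{Sv}$ defines a $\tau_p$-continuous functional on $\CB(V,V)$.

\begin{definition}
An operator space $V$ has the \emph{$p$-tensor surjectivity property} if the natural map $\Sc_{p'}\oproj V'\to(\Sc_p\omin V)'$ is onto. It satisfies the \emph{$p$-trace condition} if every functional $\varphi_{v,\omega}$ which vanishes on $\F(V,V)$ also vanishes at $Id_V$.
\end{definition}

The $p$-OAP implies the $p$-trace condition, and the two are equivalent for spaces with the $p$-tensor surjectivity property \cite[Prop. 5.4 and Cor. 5.7]{CDG}.

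We call $V$ \emph{locally reflexive} if there is a constant $\lambda$ such that, for every finite-dimensional $F$, each complete contraction $F\to V''$ is a point-weak$^*$ limit of maps $F\to V$ with $\cb$-norm at most $\lambda$. Examples include the reflexive spaces, the strongly locally reflexive ones, the $1$-exact ones \cite{EOR} and the preduals of von Neumann algebras \cite{EJR}.

\begin{theorem}\label{thm-surjectivity}
Let $1<p<\infty$ and let $V$ be an operator space. The following are equivalent:
\begin{enumerate}[(i)]
\item $V$ has the $p$-tensor surjectivity property.
\item There is $\lambda$ such that, for every $n$, each complete contraction $\Sc_{p'}^n\to V''$ is a point-weak$^*$ limit of maps $\Sc_{p'}^n\to V$ with $\cb$-norm at most $\lambda$.
\end{enumerate}
In particular, every locally reflexive space has the $p$-tensor surjectivity property.
\end{theorem}

\begin{proof}
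Since $(\Sc_{p'}^n\oproj V')'=\CB(\Sc_{p'}^n,V'')$, the bipolar theorem shows that (ii) is equivalent to
\begin{equation}\label{eqn-local}
\n{\omega}_{\proj}\le\lambda\n{\omega}_{(\Sc_p\omin V)'}\qquad(\omega\in\Sc_{p'}^n\otimes V',\ n\in\N).
\end{equation}
Let $\Pi_n$ denote truncation of a matrix to its $n\times n$ corner.

$(i)\Rightarrow(ii)$: By the open mapping theorem there is $\lambda$ such that each functional $\varphi$ is represented by some $\widetilde\omega$ with $\n{\widetilde\omega}_{\proj}\le\lambda\n{\varphi}$. If $\varphi$ comes from $\omega\in\Sc_{p'}^n\otimes V'$, then $\omega=\Pi_n\widetilde\omega$, and \eqref{eqn-local} follows.

$(ii)\Rightarrow(i)$: Let $\varphi\in(\Sc_p\omin V)'$. We claim that $(\varphi\circ\Pi_n)_n$ is norm Cauchy. Otherwise there are $\delta>0$, integers $n_1<n_1'<n_2<n_2'<\cdots$, and elements $z_l$ in the range of $\Pi_{n_l'}-\Pi_{n_l}$ with $\n{z_l}\le1$ and $\varphi(z_l)\ge\delta$. If $e_l$ is the projection onto the coordinates in $(n_l,n_l']$, then $z_l=e_lz_l+(1-e_l)z_le_l$.

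Put $s=\min\{p,2\}$. Scalar matrices $y_l$ with orthogonal ranges satisfy
\[
\Big\|\sum_l y_l\Big\|_p^2=\Big\|\sum_l y_l^*y_l\Big\|_{p/2}\le\Big(\sum_l\n{y_l}_p^s\Big)^{2/s},
\]
and the same upper bound holds when their adjoints have orthogonal ranges. Composing with complete contractions $V\to M_r$ and using \eqref{eqn-min}, we get $\n{z_1+\dots+z_L}\le2L^{1/s}$. Thus $L\delta\le2\n{\varphi}L^{1/s}$ for all $L$, which is impossible since $s>1$.

Each $\varphi\circ\Pi_n$ is given by some $\omega_n\in\Sc_{p'}^n\otimes V'$. By the claim and \eqref{eqn-local}, the sequence $(\omega_n)$ converges in $\Sc_{p'}\oproj V'$, and its limit represents $\varphi$.
\end{proof}

Next we identify the property that descends from the dual with no hypothesis. An element $v\in\Sc_p[V]$ induces a completely bounded map $\Theta^v:\Sc_{p'}\to V$. A map $T:W\to V$ is \emph{operator $p$-compact}, written $T\in\mathcal K_p^o(W,V)$, if for some $v$ the image under $T$ of the matrix unit ball of $W$ is contained in the image under $\Theta^v$ of that of $\Sc_{p'}$.

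\begin{proposition}\label{prop-trace}
Let $1<p<\infty$ and let $V$ be an operator space.
\begin{enumerate}[(a)]
\item $V$ satisfies the $p$-trace condition if and only if $\F(W,V)$ is $\tau_\infty$-dense in $\mathcal K_p^o(W,V)$ for every operator space $W$.
\item If $V'$ satisfies the $p$-trace condition, then so does $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ The $\tau_\infty$-continuous functionals on $\CB(W,V)$ are exactly those given by elements of $W\oproj V'$ \cite[Props. 5.2--5.4]{CDG}. For $v\in\Sc_p[V]$ write $\Theta^v=BQ$, where $Q:\Sc_{p'}\to Y=\Sc_{p'}/\ker\Theta^v$ is the quotient map. Then $B$ is injective and operator $p$-compact, and $\varphi_{v,\omega}(S)=\pair{(Q\otimes Id)\omega}{SB}$.

Assume the trace condition. Let $T\in\mathcal K_p^o(W,V)$ and choose $v$ as in the definition, so that $T=BT_0$ for a complete contraction $T_0:W\to Y$. Let $\zeta\in W\oproj V'$ annihilate $\F(W,V)$. By projectivity there is $\omega$ with $(Q\otimes Id)\omega=(T_0\otimes Id)\zeta$. Then $\varphi_{v,\omega}(S)=\pair{\zeta}{ST}$ vanishes for $S\in\F(V,V)$, and so $\pair{\zeta}{T}=0$. Density follows by Hahn--Banach.

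Conversely, assume density, let $\varphi_{v,\omega}$ vanish on $\F(V,V)$, and put $\zeta=(Q\otimes Id)\omega$. For $u\in V$ let $y_u\in Y$ be obtained by evaluating the second factor of $\zeta$ at $u$. For every $f\in V'$ we have $f(By_u)=\varphi_{v,\omega}(f\otimes u)=0$, so $y_u=0$. Hence $\zeta$ annihilates $\F(Y,V)$, and therefore $\varphi_{v,\omega}(Id_V)=\pair{\zeta}{B}=0$.

$(b)$ This is the argument of \cite[Thm. 5.6]{CDG}. By \cite[Prop. 5.4(a)]{CDG}, which needs no hypothesis on $V$, we can write
\[
\varphi_{v,\omega}(S)=\sum_{ijkl}a^{ij}_{kl}\pair{v'_{kl}}{Sv_{ij}},\qquad a\in\Sc_{p'}[\Sc_{p'}],\quad v'\in\Sc_p[V'].
\]
Exchanging the roles of $v$ and $v'$ gives $\omega'\in\Sc_{p'}\oproj V''$ with $\varphi_{v',\omega'}(S')=\varphi_{v,\omega}(S)$ for all $S\in\CB(V,V)$. The adjoints of finite-rank maps are $\tau_p$-dense in $\F(V',V')$ \cite[Lem. 5.5]{CDG}. So if $\varphi_{v,\omega}$ vanishes on $\F(V,V)$, then $\varphi_{v',\omega'}$ vanishes on $\F(V',V')$, and $\varphi_{v,\omega}(Id_V)=\varphi_{v',\omega'}(Id_{V'})=0$.
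\end{proof}

\begin{theorem}\label{thm-transference}
If $V$ is locally reflexive, then $\Ex(V^{(d)})\subseteq\Ex(V)$ for every $d\ge1$. In particular, $\Ex(V')=\Ex(V)$ when $V$ is reflexive.
\end{theorem}

\begin{proof}
The exponent $1$ is trivial, and the exponent $\infty$ is covered by \cite[Cor. 11.2.6]{ER}. If $V^{(d)}$ has the $p$-OAP with $1<p<\infty$, then $V$ satisfies the $p$-trace condition by $d$ applications of Proposition \ref{prop-trace}(b). By Theorem \ref{thm-surjectivity}, it has the $p$-OAP.
\end{proof}

\section{Hilbertian spaces with prescribed exponents}\label{sec-Hilbertian}

This section contains the estimates behind all our examples. Fix an admissible interval $I$ with $\infty\notin I$, and let $\bar p=\sup I$. For $j\ge1$ put $p_j=\bar p$ if $\bar p\in I$, and $1/p_j=\min\{1/2,\,1/\bar p+j^{-1/4}\}$ otherwise. We factor $2^j=m_jn_j$ according to one of two choices,
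\[
\text{(A)}\quad m_j=2^j\ \text{ for all }j,\qquad\qquad\text{(B)}\quad m_j=2^{\lceil\sqrt j\,\rceil}\ \text{ for all }j,
\]
and we set $\kappa_j=m_j^{1-2/p_j}\ge1$. With either choice,
\begin{equation}\label{eqn-parameters}
\sup_j\kappa_j^{-1}m_j^{1-2/p}<\infty\quad\text{if }p\in I,\qquad\sum_j\big(\kappa_jm_j^{2/p-1}\big)^{1/2}<\infty\quad\text{if }p\notin I.
\end{equation}
Indeed, for large $j$ we have $p\le p_j$ in the first case. In the second we have $1/p-1/p_j\le-j^{-1/4}$ for large $j$, so the $j$-th term is at most $2^{-j^{1/4}}$.

\subsection{An interpolation estimate}

For a Hilbert space $K$ and a bounded linear map $\theta:K\to M_r$, define
\[
|\theta|=\sup_{\n{a}_4,\n{b}_4\le1}\big\|\xi\mapsto a\theta(\xi)b\big\|_{\Sc_4(K,\Sc_2^r)}.
\]
The map $z\mapsto azb$ on $\Sc_2^r$ has Schatten $4$-norm $\n{a}_4\n{b}_4$, so
\begin{equation}\label{eqn-HS}
|\theta|\le\n{\theta:K\to\Sc_2^r}.
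\end{equation}
Given $x=\sum_sx_s\otimes\delta_s\in M_r(K)$, where $(\delta_s)$ is an orthonormal basis, let $\n{x}_*=|\widetilde x|$ with $\widetilde x(\delta_s)=x_s$. Recall from \cite[Ch. 7]{Pi03} that the norm of $x$ in $M_r(\OH)$ is the supremum of $(\sum_s\n{ax_sb}_2^2)^{1/2}$ over $\n{a}_4,\n{b}_4\le1$. By H\"older's inequality and its converse,
\[
\n{x}_*=\sup\big\{\n{ex}_{M_r(\OH)}\;:\;e\in\Sc_4(K),\ \n{e}_4\le1\big\}.
\]
So these norms are an operator space structure on $K$, which we denote by $K_*$. It is isometric to $K$, and every contraction $K\to L$ between Hilbert spaces is a complete contraction $K_*\to L_*$.

\begin{lemma}\label{lem-interpolation}
Let $K$ be a finite-dimensional Hilbert space, $\eta:X\to K_*$ a complete contraction and $\theta:K\to M_s$ a linear map. For $2\le p<\infty$,
\[
\n{\theta\eta}_{[p]}\le\n{\theta\eta}_{\cb}^{1-2/p}\,|\theta|^{2/p}.
\]
\end{lemma}

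\begin{proof}
Let $x$ be in the unit ball of $M_r(X)$, write $\eta x=\sum_\nu y_\nu\otimes\delta_\nu$, and put $t=\theta\eta x\in M_r\otimes M_s$. If $a,b,c,d$ have $4$-norm at most one, then
\[
\n{(a\otimes c)t(b\otimes d)}_2=\Big\|\sum_\nu ay_\nu b\otimes c\theta(\delta_\nu)d\Big\|_2=\n{\Gamma_1\Gamma_2^{t}}_2\le\n{\Gamma_1}_4\n{\Gamma_2}_4\le|\theta|,
\]
where $\Gamma_1\delta_\nu=ay_\nu b$ and $\Gamma_2\delta_\nu=c\theta(\delta_\nu)d$.

By \eqref{eqn-Sp} and \eqref{eqn-min}, we have to estimate $\n{(a\otimes c)t(b\otimes d)}_p$ when $a,b,c,d$ have $2p$-norm at most one. We may take them positive and invertible. The function $z\mapsto(a\otimes c)^{pz/2}\,t\,(b\otimes d)^{pz/2}$ has operator norm at most $\n{\theta\eta}_{\cb}$ on $\operatorname{Re}z=0$, and $2$-norm at most $|\theta|$ on $\operatorname{Re}z=1$. Complex interpolation at $z=2/p$ gives the result.
\end{proof}

\subsection{Matrix models}

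Let $K_j$ be the Hilbert space $\Sc_2^{2^j}$, and let $\omega_j=\sum_{a,b}e_{ab}\otimes e_{ab}\in M_{2^j}(K_j)$. Writing $m=m_j$ and $n=n_j$, we identify $K_j$ with $M_m\otimes M_n$ and list the matrix units of $M_n$ as $f_1,\dots,f_{n^2}$. Define $\theta_{j,\infty}:K_j\to M_m\otimes M_{n^2+1}$ by
\[
\theta_{j,\infty}(z\otimes f_t)=n^{-1/2}\,z\otimes(e_{t0}+e_{0t}).
\]
For a matrix $y=\sum_ty_t\otimes f_t$ over $K_j$ we then have
\begin{equation}\label{eqn-row-column}
\n{\theta_{j,\infty}y}=n^{-1/2}\max\Big\{\Big\|\sum_ty_t^*y_t\Big\|^{1/2},\Big\|\sum_ty_ty_t^*\Big\|^{1/2}\Big\}.
\end{equation}
Since $\sum_ty_t^*y_t$ is the sum of the $n$ diagonal blocks of $y^*y$, and similarly for $yy^*$, the map $\theta_{j,\infty}$ is a complete contraction on $M_{2^j}$.

We need two results about free Haar unitaries $u_1,\dots,u_{n^2}$. First, for matrices $y_t$, the norm of $n^{-1/2}\sum_ty_t\otimes u_t$ lies between the right-hand side of \eqref{eqn-row-column} and twice that quantity \cite{HP}, \cite[Sec. 9.7]{Pi03}. Second, there is a sequence of tuples of unitary matrices $(U_t^{(k)})_t$, $k\in\N$, such that the normalized trace and the norm of each $*$-polynomial with matrix coefficients in these unitaries converge to those of the same polynomial in $(u_t)_t$. In fact, independent Haar unitaries have this property almost surely \cite{CM}. For each $j$ fix such a sequence and put
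\[
\theta_{j,k}(z\otimes f_t)=n^{-1/2}\,z\otimes U_t^{(k)}\qquad(k\in\N).
\]
For every matrix $y$ over $K_j$ we obtain
\begin{equation}\label{eqn-limit}
\n{\theta_{j,\infty}y}\le\lim_{k\to\infty}\n{\theta_{j,k}y}\le2\n{\theta_{j,\infty}y}.
\end{equation}
Pointwise convergence of seminorms on a finite-dimensional space is uniform on bounded sets. So, after discarding finitely many $k$ and renumbering, we may assume that
\begin{equation}\label{eqn-uniform}
\n{\theta_{j,k}y}\le3\n{\theta_{j,\infty}y}\qquad\text{for all }k\in\N,\ r\le2^{j+1},\ y\in M_r(K_j).
\end{equation}
In particular $\n{\theta_{j,k}}\le3$, and $\|\sum_t\beta_tU_t^{(k)}\|\le3\n{\beta}_2$ for all scalars $\beta_t$.

\begin{lemma}\label{lem-models}
\begin{enumerate}[(a)]
\item We have $|\theta_{j,\infty}|\le(2/n_j)^{1/2}$, and $|\theta_{j,k}|\le3$ for all $k\in\N$.
\item For every linear map $B:K_j\to K_j$ and $2\le p\le\infty$,
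\[
4^{-j}|\tr B|\le m_j^{2/p-1}\,2^{-j/p}\liminf_{k\to\infty}\n{\theta_{j,k}B\omega_j}_{\min},
\]
where $\n{\cdot}_{\min}$ is the norm in the minimal tensor product of $\Sc_p^{2^j}$ with the target of $\theta_{j,k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ The first bound follows from \eqref{eqn-HS}. For the second, drop the index $k$, let $\n{c}_4,\n{d}_4\le1$, and write $C=c^*c$ and $D=dd^*$ as $m\times m$ block matrices. The Gram matrix $G$ of the vectors $c\,\theta_{j,k}(e_{ab}\otimes f_t)\,d$ has entries
\[
n^{-1}\tr\big(U_{t'}^*\,C_{a'a}\,U_t\,D_{bb'}\big).
\]
Fix $a,a',b,b'$ and regard this as an $n^2\times n^2$ matrix in $(t,t')$. Since $\|\sum_t\beta_tU_t\|\le3\n{\beta}_2$, its operator norm is at most $9n^{-1}\n{C_{a'a}}_2\n{D_{bb'}}_2$. Its $2$-norm is at most $n$ times that. Summing the squares gives $\n{G}_2\le9\n{C}_2\n{D}_2\le9$. The Schatten $4$-norm of $\xi\mapsto c\theta_{j,k}(\xi)d$ is $\n{G}_2^{1/2}\le3$.

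$(b)$ Let $\tau$ denote normalized traces, and put $y_k=\theta_{j,k}\omega_j$ and $z_k=\theta_{j,k}B\omega_j$. The $U_t^{(k)}$ are asymptotically orthonormal for $\tau$, so $\tau(\theta_{j,k}(y)^*\theta_{j,k}(z))\to2^{-j}\tr(y^*z)$ for $y,z\in K_j$. Hence $\tau(y_k^*z_k)\to4^{-j}\tr B$. Up to the order of the tensor factors,
\[
y_k=\Big(\sum_{a,b\le m}e_{ab}\otimes e_{ab}\Big)\otimes\Big(n^{-1/2}\sum_tf_t\otimes U_t^{(k)}\Big).
\]
The first factor is $m$ times a rank-one projection in $M_{m^2}$, so its norm in $L_{p'}(\tau)$ is $m^{1-2/p'}=m^{2/p-1}$. The second has norm one in $L_2(\tau)$, hence at most one in $L_{p'}(\tau)$. Taking $c$ and $d$ to be multiples of the identity in \eqref{eqn-min}, we see that $\n{z_k}_{L_p(\tau)}\le2^{-j/p}\n{z_k}_{\min}$. H\"older's inequality concludes the proof.
\end{proof}

\subsection{The construction}

Let $G_j=(\Z/2^j\Z)^2$ for $j\ge1$, and let $H=\bigoplus_{j\ge1}\ell_2(G_j)$, with canonical basis $(\delta_s)$. Denote by $Q_j$ the orthogonal projection onto the first $j$ summands. The reduction map $G_{j+1}\to G_j$ is four-to-one. Fix four right inverses $s\mapsto s^\epsilon$ of it, $0\le\epsilon\le3$, whose ranges partition $G_{j+1}$.

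Every integer $i\ge8$ is uniquely of the form $i=8j+2\epsilon+\nu$ with $j\ge1$, $0\le\epsilon\le3$ and $\nu\in\{0,1\}$. We call $i$ a \emph{link} of \emph{level} $j(i)=j$. Index the matrix units of $K_j$ by $G_j$, and consider the bijection
\[
\pi_i(s_1,s_2)=\big(s_1+is_2,\ s_1+(i+1)s_2\big)
\]
of $G_j$. Define isometries $J_i,L_i:K_j\to H$, with orthogonal ranges, by
\[
J_ie_{\pi_i(s)}=\frac{\delta_s+(-1)^\nu\delta_{s^\epsilon}}{\sqrt2},\qquad L_ie_{\pi_i(s)}=\frac{\delta_s-(-1)^\nu\delta_{s^\epsilon}}{\sqrt2}\qquad(s\in G_j).
\]
To each link $i$ of level $j$ we attach a second index $\hi$, also of level $j$, and we put
\[
x_i=J_i\omega_j,\qquad\sigma_i=L_i^*,\qquad\sigma_\hi=\sigma_iQ_j,\qquad w_i=\kappa_j^{-1},\qquad w_\hi=m_j^{-1}.
\]
The letter $\alpha$ will range over all the indices $i$ and $\hi$. Each $\sigma_\alpha:H\to K_{j(\alpha)}$ is a contraction which depends only on the summands of levels $j(\alpha)$ and $j(\alpha)+1$. Therefore $\sum_\alpha\n{\sigma_\alpha\xi}^2\le32\n{\xi}^2$, and
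\begin{equation}\label{eqn-cut}
\sigma_\alpha Q_j=\begin{cases}\sigma_\alpha&\text{if }j(\alpha)<j,\\ \sigma_\hi&\text{if }\alpha\in\{i,\hi\}\text{ and }j(i)=j,\\ 0&\text{if }j(\alpha)>j.\end{cases}
\end{equation}

\begin{lemma}\label{lem-links}
For every link $i$ we have $\n{x_i}_*\le1$. Moreover, for all $\alpha$ and all $k\in\N\cup\{\infty\}$,
\[
w_\alpha\n{\theta_{j(\alpha),k}\,\sigma_\alpha x_i}\le24.
\]
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eqn-HS}, because $J_i$ is an isometry. Put $j=j(i)$ and $j'=j(\alpha)$. Since $\sigma_\alpha x_i=0$ when $|j-j'|>1$, by \eqref{eqn-uniform} it suffices to prove the bound $8$ for $k=\infty$ and $|j-j'|\le1$.

If $\alpha=i$, then $\sigma_\alpha x_i=0$. If $\alpha=\hi$, then $\sigma_\alpha x_i=\frac12\omega_j$, and $\n{\theta_{j,\infty}\omega_j}=m_j=1/w_\hi$ by \eqref{eqn-row-column}.

Suppose now that $\alpha$ is one of the two indices of a link $i'\ne i$, so that $0<|i-i'|\le15$. As $w_\alpha\le1$ and $\theta_{j',\infty}$ is a complete contraction on $M_{2^{j'}}$, it is enough to bound the operator norm of the scalar matrix
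\[
\sigma_\alpha x_i=\sum_{s\in G_j,\ s'\in G_{j'}}c_{s,s'}\,e_{\pi_i(s)}\otimes e_{\pi_{i'}(s')}.
\]
Here $|c_{s,s'}|\le1$. If $c_{s,s'}\ne0$, then $s'=s$, $s'=s^\epsilon$ or $s=(s')^{\epsilon'}$, according as $j'=j$, $j'=j+1$ or $j=j'+1$, where $\epsilon$ and $\epsilon'$ are the digits of $i$ and $i'$. In each case $s$ and $s'$ have the same reduction $t\in G_l$, with $l=\min\{j,j'\}$, and $t$ determines the pair $(s,s')$.

The row in which this entry lies determines $t_1+it_2$ and $t_1+i't_2$ modulo $2^l$. That leaves at most $\gcd(i-i',2^l)\le8$ possibilities for $t$. So each row has at most $8$ nonzero entries. The same holds for columns, using $i+1$ and $i'+1$. By Schur's test the norm is at most $8$.
\end{proof}

The next lemma is our version of Enflo's argument. It will be applied to three different spaces.

\begin{lemma}\label{lem-failure}
Let $X$ be an operator space, and let $q:X\to H$ and $\Lambda:H\to X$ be bounded linear maps with $q\Lambda=Id_H$ and $\sup_i\n{\Lambda x_i}<\infty$. Suppose that for each link $i$ there are linear maps $\eta_{i,k}:X\to K_{j(i)}$, defined for all large $k\in\N$, such that
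\[
\eta_{i,k}\to\sigma_iq\ \text{ pointwise as }k\to\infty,\qquad\n{\theta_{j(i),k}\,\eta_{i,k}}_{\cb}\le\kappa_{j(i)}.
\]
Then $\Ex(X)\subseteq I$.
\end{lemma}

\begin{proof}
For a bounded operator $A$ on $H$ let $\beta_j(A)=4^{-j}\sum_{s\in G_j}\pair{A\delta_s}{\delta_s}$. The traces $\tr(\sigma_iAJ_i)$ for the two links of level $j$ with a given $\epsilon$ add up to $\sum_{s\in G_j}\big(\pair{A\delta_s}{\delta_s}-\pair{A\delta_{s^\epsilon}}{\delta_{s^\epsilon}}\big)$. Hence
\begin{equation}\label{eqn-telescope}
\beta_j(A)-\beta_{j+1}(A)=4^{-j-1}\sum_{j(i)=j}\tr(\sigma_iAJ_i).
\end{equation}

Let $p\notin I$, and put $\varepsilon_j=\kappa_jm_j^{2/p-1}$ and $u_i=2^{-j(i)/p}\Lambda x_i$. By \eqref{eqn-Sp} the $u_i$ are uniformly bounded in $\Sc_p[X]$. By \eqref{eqn-parameters}, the block-diagonal matrix $u=\bigoplus_i\varepsilon_{j(i)}^{1/2}u_i$ therefore belongs to $\Sc_p[X]$.

Take $T\in\CB(X,X)$, let $A=qT\Lambda$, and fix a link $i$ of level $j$. The operators $B_k=\eta_{i,k}T\Lambda J_i$ on the finite-dimensional space $K_j$ converge to $B=\sigma_iAJ_i$. Since $\n{\theta_{j,k}}\le3$, we may replace $B$ by $B_k$ on the right-hand side of Lemma \ref{lem-models}(b). As $2^{-j/p}\theta_{j,k}B_k\omega_j=\theta_{j,k}\eta_{i,k}Tu_i$, this gives
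\[
4^{-j}|\tr(\sigma_iAJ_i)|\le\varepsilon_j\n{Tu_i}_{\Sc_p\omin X}\le\varepsilon_j^{1/2}\n{Tu}_{\Sc_p\omin X}.
\]
There are eight links of each level, so \eqref{eqn-telescope} shows that $\varphi(T)=\lim_j\beta_j(qT\Lambda)$ exists and satisfies
\[
|\varphi(T)|\le|\beta_1(qT\Lambda)|+2\Big(\sum_j\varepsilon_j^{1/2}\Big)\n{Tu}_{\Sc_p\omin X}.
\]
Thus $\varphi$ is $\tau_p$-continuous. It vanishes on $\F(X,X)$, because $|\beta_j(A)|\le4^{-j}\n{A}_1$, while $\varphi(Id_X)=1$. So $X$ fails the $p$-OAP.
\end{proof}

Let $E$ be the space $H$ with the structure defined by the identity $H\to H_*$ and the maps $w_\alpha\theta_{j(\alpha),\infty}\sigma_\alpha$. All of these are contractions, so $E$ is isometric to $H$.

\begin{proposition}\label{prop-E}
With choice \textup{(A)} we have $\Ex(E)=I$. With choice \textup{(B)} we have $\sup_j\n{Q_j:E\to E}_{[p]}<\infty$ for every $2\le p<\infty$, and $\Ex(E)\supseteq[1,\infty)$.
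\end{proposition}

\begin{proof}
Let $2\le p<\infty$. By \eqref{eqn-cut}, composing a defining map of $E$ with $Q_j$ gives a complete contraction, except possibly for the compositions $\kappa_j^{-1}\theta_{j,\infty}\sigma_\hi$ with $j(i)=j$. Now $\sigma_\hi:E\to(K_j)_*$ is a complete contraction and $\n{\theta_{j,\infty}\sigma_\hi}_{\cb}\le m_j$. Lemmas \ref{lem-interpolation} and \ref{lem-models}(a) yield
\[
\n{Q_j}_{[p]}\le\max\big\{1,\ \kappa_j^{-1}m_j^{1-2/p}(2/n_j)^{1/p}\big\}.
\]
This is bounded in $j$ if $p\in I$, by \eqref{eqn-parameters}. With choice (B) it is bounded for every finite $p$, since $m_j^{1-2/p}n_j^{-1/p}=m_j^{1-1/p}2^{-j/p}\to0$. Lemma \ref{lem-criterion} gives the $p$-OAP in these cases.

With choice (A) we have $n_j=1$, so every $\theta_{j,k}$, $k\in\N\cup\{\infty\}$, is a complete isometry on $M_{2^j}$. By Lemma \ref{lem-links}, we may then apply Lemma \ref{lem-failure} with $q=\Lambda=Id$ and $\eta_{i,k}=\sigma_i$. It gives $\Ex(E)\subseteq I$.
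\end{proof}

Since $\OH$ has the OAP, the following is now immediate from Proposition \ref{prop-E} and Theorem \ref{thm-transference}.

\begin{theorem}\label{thm-Hilbertian}
For every admissible interval $I$ there is an operator space $E$ isometric to $\ell_2$ such that $\Ex(E)=\Ex(E')=I$. In particular, there is an operator space which has the $p$-AP for every $p$ as a Banach space, and fails the $p$-OAP for every $p>2$.
\end{theorem}

\section{Failure of transference from $V'$ to $V$}\label{sec-counterexample}

From now on $E$ is the space constructed with choice (B). It has the $p$-OAP for all finite $p$ thanks to the small factor $(2/n_j)^{1/2}$ in Lemma \ref{lem-models}(a). The maps $\theta_{j,k}$ with finite $k$ have no such factor, and yet by \eqref{eqn-limit} they induce, in the limit, the same matrix norms as $\theta_{j,\infty}$ up to a factor of $2$. We exploit this by building them into an extension of $E$.

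\begin{theorem}\label{thm-counterexample}
Let $I$ be an admissible interval with $\infty\notin I$. There is an operator space $V$, with an unconditional basis as a Banach space, such that
\[
\Ex(V)=I\qquad\text{and}\qquad\Ex(V^{(d)})=[1,\infty)\quad\text{for every }d\ge1.
\]
\end{theorem}

\begin{proof}
Let $X$ be the Banach space of pairs $(\xi,\eta)$, where $\xi\in H$ and $\eta=(\eta_{\alpha,k})_{\alpha,\,k\in\N}$ with $\eta_{\alpha,k}\in K_{j(\alpha)}$, such that $\lim_k\eta_{\alpha,k}=\sigma_\alpha\xi$ for every $\alpha$ and
\[
\n{(\xi,\eta)}_X^2=\n{\xi}^2+\sum_\alpha\sup_k\n{\eta_{\alpha,k}}_2^2<\infty.
\]
We write $q(\xi,\eta)=\xi$, and we also use $\eta_{\alpha,k}$ for the coordinate map $X\to K_{j(\alpha)}$. Let $\Lambda\xi$ be the pair with $\eta_{\alpha,k}=\sigma_\alpha\xi$ for all $k$. Then $\n{\Lambda:H\to X}\le6$ and $q\Lambda=Id_H$. So $X$ is isomorphic to the direct sum of $H$ and the $\ell_2$-sum of the spaces $c_0(K_{j(\alpha)})$, and it has an unconditional basis.

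Let $V$ be $X$ with the structure defined by the maps
\[
Id:X\to\MIN(X),\qquad q:X\to E,\qquad\eta_{\alpha,k}:X\to(K_{j(\alpha)})_*,\qquad w_\alpha\theta_{j(\alpha),k}\,\eta_{\alpha,k}.
\]
They all have norm at most $3$, so the norms of $V$ and $X$ are equivalent.

\smallskip
\emph{Step 1: $\Ex(V)\subseteq I$.} We have $\n{x_i}_{M_{2^{j(i)}}(\MIN(H))}\le\n{x_i}_*\le1$. Together with Lemma \ref{lem-links}, this gives $\n{\Lambda x_i}\le24$ for all $i$. The coordinate maps $\eta_{i,k}$ satisfy the remaining hypotheses of Lemma \ref{lem-failure} by definition.

\smallskip
\emph{Step 2: $\Ex(V)\supseteq I$.} Let $p\in I$ with $p\ge2$. Define $T_j(\xi,\eta)=(Q_j\xi,\eta')$, where
\[
\eta'_{\alpha,k}=\begin{cases}\eta_{\alpha,k}&\text{if }j(\alpha)<j,\\ \eta_{\hi,k}&\text{if }\alpha\in\{i,\hi\}\text{ and }j(i)=j,\\ 0&\text{if }j(\alpha)>j.\end{cases}
\]
By \eqref{eqn-cut}, $T_j$ maps $X$ into $X$. Clearly $\n{T_j:X\to X}\le2$ and $T_j\to Id$ pointwise.

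We compose $T_j$ with the defining maps. The first composition has $\cb$-norm at most $2$. The second is $Q_jq$, which is completely bounded, with $\n{Q_jq}_{[p]}$ bounded in $j$ by Proposition \ref{prop-E}. Each of the others is zero or a defining map, except for $\kappa_j^{-1}\theta_{j,k}\eta_{\hi,k}$ with $j(i)=j$. This map has $\cb$-norm at most $m_j/\kappa_j$, and Lemmas \ref{lem-interpolation} and \ref{lem-models}(a) give
\begin{equation}\label{eqn-upper}
\n{\kappa_j^{-1}\theta_{j,k}\eta_{\hi,k}}_{[p]}\le3\kappa_j^{-1}m_j^{1-2/p}.
\end{equation}
So $T_j$ is completely bounded, and $\sup_j\n{T_j}_{[p]}<\infty$ by \eqref{eqn-parameters}.

The range of $T_j$ lies in the closed subspace $V_j$ where $\xi\in Q_jH$ and $\eta_{\alpha,k}=0$ for $j(\alpha)>j$. On $V_j$, all the defining maps except the first have uniformly bounded norms and ranks. Hence $V_j\simeq\MIN(V_j)\simeq\MIN(c_0)$, which has the CBAP. By Lemma \ref{lem-criterion}, $V$ has the $p$-OAP.

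\smallskip
\emph{Step 3: the duals.} Let $Z=\ker q$. Then $Z\simeq\Sigma_\alpha Z_\alpha$, where $Z_\alpha$ is $c_0(K_{j(\alpha)})$ with the structure defined by the maps $\eta_{\alpha,k}$ and $w_\alpha\theta_{j(\alpha),k}\eta_{\alpha,k}$, $k\in\N$. As in Step 2, $Z_\alpha\simeq\MIN(c_0)$. Every dual of $\MIN(c_0)$ is a minimal or a maximal operator space over a Banach space with the metric approximation property, so it has the CBAP. By Lemma \ref{lem-sums}, all the duals of $Z$ have the OAP.

We check the hypotheses of Lemma \ref{lem-splitting}. Let $x$ be a nonzero matrix over $E$. By \eqref{eqn-limit}, for each $\alpha$ there is $k_\alpha$ such that $w_\alpha\n{\theta_{j(\alpha),k}\sigma_\alpha x}\le3\n{x}$ for all $k\ge k_\alpha$. Define $\Lambda'$ like $\Lambda$, but with $\eta_{\alpha,k}=0$ for $k<k_\alpha$. Then $\n{\Lambda':H\to X}\le6$ and $q\Lambda'x=x$, and inspection of the defining maps gives $\n{\Lambda'x}\le6\n{x}$. Next, let $R_l:V\to Z$ keep the coordinates $\eta_{\alpha,k}$ with $k\le l$ and replace $\xi$ and all the other coordinates by zero. These maps are complete contractions, and they converge pointwise to the identity on $Z$.

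It follows that $V^{(d)}\simeq Z^{(d)}\oplus E^{(d)}$ for all $d\ge1$. By Theorem \ref{thm-transference} and Proposition \ref{prop-E},
\[
\Ex(V^{(d)})=\Ex(E^{(d)})=\Ex(E)\supseteq[1,\infty).
\]
Finally, $V'$ cannot have the OAP, because $V$ does not \cite[Cor. 11.2.6]{ER}. So all these sets, including $\Ex(E)$, are equal to $[1,\infty)$.
\end{proof}

\begin{corollary}\label{cor-consequences}
There is a separable operator space $V$ such that, for every $2<p<\infty$:
\begin{enumerate}[(a)]
\item $V'$ and $V''$ have the $p$-OAP, but $V$ does not.
\item $V$ satisfies the $p$-trace condition, and $\F(W,V)$ is $\tau_\infty$-dense in $\mathcal K_p^o(W,V)$ for every operator space $W$.
\item Neither $V$ nor $\mathcal B(\ell_2)$ has the $p$-tensor surjectivity property.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $I=[1,2]$ in Theorem \ref{thm-counterexample}. Part (b) follows from (a) and Proposition \ref{prop-trace}. By (a) and (b), $V$ fails the $p$-tensor surjectivity property. This property passes to closed subspaces by Hahn--Banach, and $V$ embeds completely isometrically in $\mathcal B(\ell_2)$.
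\end{proof}

\section{The $p$-OAP along the sequence of duals}\label{sec-duals}

To control each dual separately we use James sums. Let $X$ be a separable operator space, and let $X_1\subseteq X_2\subseteq\cdots$ be finite-dimensional subspaces with dense union. Assume that each $X_k$ carries an operator space structure $\n{\cdot}_k$ of its own, that $\n{x}_k\le3\n{x}$ for $x\in X_k$, and that
\begin{equation}\label{eqn-James-hypothesis}
\n{x}\le\lim_{k\to\infty}\n{x}_k\le2\n{x}\qquad\text{for every matrix }x\text{ over }\textstyle\bigcup_kX_k.
\end{equation}
Let $Y$ be the Banach space of sequences $\xi=(\xi_k)_{k\ge1}$ with $\xi_k\in X_k$ and
\[
\n{\xi}_Y=\sup_{0\le k_0<\dots<k_h}\Big(\sum_{\nu=1}^h\n{\xi_{k_\nu}-\xi_{k_{\nu-1}}}_X^2\Big)^{1/2}<\infty,\qquad\text{where }\xi_0=0.
\]
Such sequences converge in $X$, and we put $q\xi=\lim_k\xi_k$. Let $W$ be $Y$ with the structure defined by the identity $Y\to\MIN(Y)$ and the maps $\xi\mapsto\xi_k\in(X_k,\n{\cdot}_k)$. Its norm is equivalent to that of $Y$. Let $W_0=\ker q$.

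\begin{lemma}\label{lem-James}
The space $W_0'$ is separable and has the CBAP, and $W_0''\simeq W$. Moreover,
\[
\Ex(W^{(d)})=\begin{cases}\Ex(X^{(d)})&\text{if $d$ is odd},\\ \Ex(W)\cap\Ex(X^{(d)})&\text{if $d\ge2$ is even}.\end{cases}
\]
If each $X_k$ has the structure inherited from $X$, then $W$ has the CBAP.
\end{lemma}

\begin{proof}
We first recall the Banach space facts; see \cite{Be}. Put
\[
A_l\xi=(\xi_1,\dots,\xi_l,\xi_l,\xi_l,\dots),\qquad R_l\xi=(\xi_1,\dots,\xi_l,0,0,\dots).
\]
The $A_l$ are contractions on $Y$. They converge pointwise to the identity, since the square variation of the tails of $\xi$ tends to zero. As $\n{A_l\xi-R_l\xi}_Y=\n{\xi_l}$, we have $\n{R_l}\le2$, and the $R_l$ are the projections of a finite-dimensional decomposition of $W_0$. Disjointly supported sequences $\xi^\mu$ satisfy $\|\sum_\mu\xi^\mu\|_Y^2\le2\sum_\mu\n{\xi^\mu}_Y^2$, because each increment involves at most two of them. So the decomposition is shrinking, and $W_0''$ is identified with the space of sequences such that $\sup_l\n{R_l\xi}<\infty$, which is $Y$.

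From the defining maps, $\n{R_l}_{\cb}\le2$. Thus $W_0'$ is separable and has the CBAP. For a matrix $\xi$ over $Y$, its norm over $W_0''$ and its norm over $W$ both lie between $\frac12\sup_l\n{R_l\xi}$ and $\sup_l\n{R_l\xi}$. For the upper bounds, use weak$^*$ lower semicontinuity in the first case, and in the second use $A_lR_l\xi\to\xi$ to treat the map into $\MIN(Y)$. Hence $W_0''\simeq W$. If the structures are inherited, then the $A_l$ are complete contractions, and $W$ has the CBAP.

Eventually constant sequences are dense in $W$, so \eqref{eqn-James-hypothesis} shows that $q:W\to X$ is a complete contraction. It also shows that a matrix $x$ over $\bigcup_kX_k$ has a lifting $(0,\dots,0,x,x,\dots)$ of norm at most $3\n{x}$, if we begin with enough zeros. By summing a series, every matrix $x$ over $X$ has a lifting of norm at most $6\n{x}$. Lemma \ref{lem-splitting} gives $W'\simeq W_0'\oplus X'$, and consequently $W^{(d+2)}\simeq W^{(d)}\oplus X^{(d+2)}$ for $d\ge0$. For $d\ge1$ the space $X^{(d)}$ is completely complemented in $X^{(d+2)}$, so $\Ex(X^{(d+2)})\subseteq\Ex(X^{(d)})$. The formula follows by induction.
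\end{proof}

Our first application shows that the $p$-OAP can alternate along the duals. In particular, transference from the dual fails even for spaces that are themselves biduals.

\begin{proposition}\label{prop-alternating}
Let $I$ be an admissible interval with $\infty\notin I$. There is a separable operator space $U$ with the OAP such that $\Ex(U^{(d)})=I$ for odd $d$, and $\Ex(U^{(d)})=[1,\infty)$ for even $d\ge2$.
\end{proposition}

\begin{proof}
We apply the construction above to $X=E$ and $X_k=Q_kH$, with
\[
\n{x}_k=\max\Big\{\n{x}_*,\ \max_{j(\alpha)<k}w_\alpha\n{\theta_{j(\alpha),k}\,\sigma_\alpha x}\Big\}.
\]
Only finitely many $\sigma_\alpha$ are nonzero on a given $X_l$, so \eqref{eqn-James-hypothesis} follows from \eqref{eqn-limit}. We know that $\Ex(E^{(d)})=[1,\infty)$ for all $d$. By Lemma \ref{lem-James} it is therefore enough to prove that $\Ex(W)=I$, and then take $U=W_0'$.

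Put $\Lambda\xi=(Q_k\xi)_k$ for $\xi\in H$. The increments of this sequence are orthogonal, so $\n{\Lambda\xi}_Y=\n{\xi}$. Also $q\Lambda=Id_H$. Since $\sigma_\alpha Q_k=\sigma_\alpha$ for $j(\alpha)<k$, Lemma \ref{lem-links} gives $\n{\Lambda x_i}\le24$. Lemma \ref{lem-failure}, with $\eta_{i,k}(\xi)=\sigma_i\xi_k$ for $k>j(i)$, shows that $\Ex(W)\subseteq I$.

Conversely, let $p\in I$ with $p\ge2$, and put $T_j\xi=(Q_j\xi_k)_k$. These maps are contractions on $Y$, and they converge pointwise to the identity because eventually constant sequences are dense. The structure of $W$ is defined by the identity into $\MIN(Y)$, the maps $\xi\mapsto\xi_k\in H_*$, and the maps $\xi\mapsto w_\alpha\theta_{j(\alpha),k}\sigma_\alpha\xi_k$ with $j(\alpha)<k$. By \eqref{eqn-cut}, their compositions with $T_j$ are complete contractions, except possibly for $\xi\mapsto\kappa_j^{-1}\theta_{j,k}\sigma_\hi\xi_k$ with $j(i)=j<k$. Exactly as in \eqref{eqn-upper}, such a map has $\cb$-norm at most $m_j/\kappa_j$ and $[p]$-norm at most $3\kappa_j^{-1}m_j^{1-2/p}$. So $T_j$ is completely bounded and $\sup_j\n{T_j}_{[p]}<\infty$.

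The range of $T_j$ is the space of those sequences in $Y$ with values in $Q_jH$. On it, the defining maps other than the first have uniformly bounded norms and ranks, so it is completely isomorphic to a minimal operator space. It is invariant under the $A_l$, and hence has the CBAP. Lemma \ref{lem-criterion} shows that $p\in\Ex(W)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm-classification}
Let $(I_d)_{d\ge0}$ be a sequence of subsets of $[1,\infty]$. The following are equivalent:
\begin{enumerate}[(i)]
\item There is an operator space $V$ with $\Ex(V^{(d)})=I_d$ for every $d\ge0$.
\item There is a separable operator space $V$ with $\Ex(V^{(d)})=I_d$ for every $d\ge0$.
\item Each $I_d$ is an admissible interval, $I_{d+2}\subseteq I_d$ for every $d\ge1$, and $\infty\in I_{d+1}$ implies $\infty\in I_d$ for every $d\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
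$(ii)\Rightarrow(i)$ is trivial.

$(i)\Rightarrow(iii)$: Admissibility was recalled in Section \ref{sec-prelim}. The second condition holds because a dual space is completely complemented in its bidual, and the third is \cite[Cor. 11.2.6]{ER}.

$(iii)\Rightarrow(ii)$: We claim that for each $e\ge0$ and each admissible $I$ with $\infty\notin I$ there is a separable operator space $V_{e,I}$ such that
\[
\Ex\big(V_{e,I}^{(d)}\big)=\begin{cases}[1,\infty]&\text{if }d<e,\\ I&\text{if $d=e$, or if $d>e\ge1$ and $d-e$ is even},\\ {[1,\infty)}&\text{otherwise}.\end{cases}
\]
The cases $e=0$ and $e=1$ are Theorem \ref{thm-counterexample} and Proposition \ref{prop-alternating}. Given $X=V_{e,I}$ with $e\ge1$, apply Lemma \ref{lem-James} with the inherited structures on the $X_k$, and let $V_{e+1,I}=W_0'$. This space has the OAP, and so do $X$ and $W$. Hence $\Ex(V_{e+1,I}^{(d+1)})=\Ex(W^{(d)})=\Ex(X^{(d)})$ for all $d\ge0$, which proves the claim.

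Let $D=\{e:\infty\notin I_e\}$. If $D$ is empty, take $V=\C$. Otherwise let $V=\Sigma_{e\in D}V_{e,I_e}$. By Lemma \ref{lem-sums},
\[
\Ex(V^{(d)})=\bigcap_{e\in D}\Ex\big(V_{e,I_e}^{(d)}\big).
\]
If $d\notin D$, then every $e\in D$ is larger than $d$ by the last condition in (iii), so the intersection is $[1,\infty]=I_d$. If $d\in D$, then the term with $e=d$ equals $I_d$. Every other term is $[1,\infty]$, $[1,\infty)$, or an interval $I_e$ with $1\le e<d$ and $d-e$ even, and each of these contains $I_d$. So the intersection is again $I_d$.
\end{proof}

\end{document}
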